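\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{propA}{Proposition A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title[From Bramson's shift to the semi-wave]{From Bramson's shift to the semi-wave: the high dimensional monostable free boundary problem, uniformly in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the monostable equation $u_t-\Delta u=f(u)$ in $\R^N$ with the free boundary conditions $u=\delta$ and $\delta V=|\nabla u|$. As $\delta\to0$ its solutions approach those of the Cauchy problem on bounded time intervals, but the known large-time laws of the two problems do not match. We prove a single formula that contains both laws and locates the front, with an error $o(1)$ as $\delta\to0$, \emph{simultaneously for all large times}. Neither symmetry nor the KPP condition is assumed.

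For pulled fronts, Bramson's delay $\frac32\log t$ stops growing at times of order $|\log\delta|^2$ and is replaced by a loss of speed of Brunet--Derrida type. The transition is given by a Jacobi theta function. A second theta function governs pushmi-pullyu fronts, while pushed fronts show no such transition. We also locate the free boundary up to $o(1)$, and find the exact time up to which the Cauchy problem is a valid approximation. The same results hold for the Stefan model with a large expansion coefficient.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}
The subject of this paper is the problem
\begin{equation}\label{fb}
\begin{cases}
u_t-\Delta u=f(u),& t>0,\ x\in\Omega(t)\subset\R^N,\\
u=\delta,\quad \delta V=|\nabla u|,& t>0,\ x\in\partial\Omega(t),
\end{cases}
\end{equation}
where $N\ge2$, $0<\delta<1$, and $V$ is the outer normal velocity. It was introduced for $N=1$ by Du \cite{D}, to describe a species that moves the edge of its range so as to keep a preferred density $\delta$ there. We assume
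\[
(\mathbf{f_m}):\quad f\in C^2,\quad f(0)=f(1)=0,\quad f'(0)=1,\quad f'(1)<0,\quad (1-u)f(u)>0\ \text{ for }0<u\ne1 .
\]
A general diffusion rate and a general $f'(0)>0$ are reduced to this case by scaling.

Without symmetry $\partial\Omega(t)$ may be singular. We therefore extend $u$ by zero and use the weak formulation
\begin{equation}\label{weak}
u_t=\Delta(u-\delta)_++f(u)\ \text{ in }(0,\infty)\times\R^N,\qquad u(0,\cdot)=u_0^\delta .
\end{equation}
Its solution is denoted by $u^\delta$. A classical solution of \eqref{fb} with $u\ge\delta$ in $\Omega(t)$ solves \eqref{weak}. The initial data satisfy
\[
(\mathbf I):\quad 0\le u_0^\delta\le C,\quad u_0^\delta=0\ \text{ for }|x|\ge h_0,\quad u_0^\delta\to u_0\not\equiv0\ \text{ in }L^1\text{ as }\delta\to0 .
\]
For $\delta=0$ we obtain the Cauchy problem $U_t=\Delta U+f(U)$, $U(0,\cdot)=u_0$, and we put $u^0=U$. Throughout, $\theta=x/|x|$ and $L=|\log\delta|$.

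Let $c_0\ge2$ be the minimal wave speed of the Cauchy problem. Let $\varphi$ be the corresponding decreasing wave, with $\varphi(0)=1/2$. Exactly one of the following holds as $\xi\to\infty$, where $A>0$ (see \cite{AW,AHR}); we label the cases by a number $\nu$.
\[
\begin{array}{lll}
\nu=3&\text{(pulled):}& c_0=2,\quad\varphi(\xi)\sim A\xi e^{-\xi};\\
\nu=1&\text{(pushmi-pullyu):}& c_0=2,\quad\varphi(\xi)\sim Ae^{-\xi};\\
\nu=0&\text{(pushed):}& c_0>2,\quad-\varphi'/\varphi\to\lambda_+:=\frac12\big(c_0+\sqrt{c_0^2-4}\big).
\end{array}
\]
Every KPP nonlinearity has $\nu=3$. The front of $U$ is associated with the position
\[
X_0(t)=c_0t-\Big(\frac{N-1}{c_0}+\frac\nu2\Big)\log t .
\]
For KPP nonlinearities this goes back to Bramson \cite{Br} and G\"artner \cite{Ga}. For $f=u(1-u)$, Roquejoffre, Rossi and Roussier-Michon \cite{RRR} proved convergence to $\varphi$ with a direction-dependent shift. See \cite{Ro,U} for pushed fronts, and \cite{Gi,AHR} for $c_0=2$ and $N=1$ without the KPP condition.

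For $\delta>0$ the role of $\varphi$ is taken by a semi-wave, which we reflect and translate as follows.

\begin{propA}[\cite{D}]
For small $\delta>0$ there is a unique triple $(c,\ell,q)=(c_\delta,\ell_\delta,q_\delta)$ with
\[
q''+cq'+f(q)=0,\quad q'<0\ \text{ on }(-\infty,\ell],\qquad q(-\infty)=1,\quad q(0)=\tfrac12,\quad q(\ell)=\delta,\quad q'(\ell)=-c\delta .
\]
Moreover, $0<c_\delta<c_0$ and $c_\delta\to c_0$ as $\delta\to0$.
\end{propA}

Cao, Cui, Tang and Zhang \cite{CCTZ} showed that for fixed $\delta$ a radial solution has range $\{|x|<h(t)\}$ with
\begin{equation}\label{radial}
h(t)=c_\delta t-c_N(\delta)\log t+\hat h+o(1)\quad\text{as }t\to\infty .
\end{equation}
In our notation their coefficient is
\begin{equation}\label{cN}
c_N(\delta)=\frac{N-1}{c}\Big(1+\frac{\rho(\ell)}{c\int_{-\infty}^\ell\rho}\Big)^{-1},\qquad \rho(\xi):=e^{c\xi}q'(\xi)^2 .
\end{equation}
They also found that $c_N(\delta)\to(N-1)/c_0$ as $\delta\to0$, whether or not $f$ is pushed. So Bramson's term $\frac\nu2\log t$ is missing from the limit, although $u^\delta\to U$ on bounded time intervals. The same contrast is pointed out in \cite{DMW}, and it occurs for the Stefan model \cite{DG,DMZ}. These results take the limits $t\to\infty$ and $\delta\to0$ one after the other. They leave open how long the two models agree, and how one law turns into the other.

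A related question arises for the Fisher--KPP equation with a cut-off $\delta$ in the reaction. Brunet and Derrida \cite{BD} predicted the speed $2-\pi^2/L^2$, which was proved in \cite{DPK}. Derrida \cite{De} computed the analogous correction at the pushed--pulled transition. The time scale $L^2$ appears in the linear analysis of \cite{PvS}, and in branching Brownian motion with absorption \cite{BBS}. These works suggest the answer below. We know of no earlier theorem that follows a solution of such a nonlinear equation through the transition.

\subsection{Main results and arrangement}
For $\tau>0$ and $0\le y\le1$ let $\cK_0\equiv1$ and
\begin{align*}
\cK_3(\tau,y)&=4\pi^{5/2}\sum_{i\ge1}i\,e^{-(i^2-1)\pi^2\tau}\,\frac{\sin i\pi y}{\sin\pi y},\\
\cK_1(\tau,y)&=2\sqrt\pi\sum_{i\ge0}e^{-i(i+1)\pi^2\tau}\,\frac{\cos(i+\frac12)\pi y}{\cos\frac12\pi y}.
\end{align*}
For $\delta>0$ define
\begin{align*}
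X_\delta(t)&=c_\delta t-c_N(\delta)\log t+\log\big[L^{-\nu}\cK_\nu(t/L^2,0)\big],\\
H_\delta(t)&=c_\delta t-c_N(\delta)\log t+\log\big[L^{-\nu}\cK_\nu(t/L^2,1)\big]+\ell_\delta .
\end{align*}

\begin{theorem}[\underline{Propagation, uniformly in time}]\label{main}
Assume $(\mathbf{f_m})$ and $(\mathbf I)$. There is a Lipschitz function $s$ on $\mathbb S^{N-1}$, depending only on $f$ and $u_0$, with the following properties.
\begin{enumerate}
\item For every $\eta>0$ there are $T_\eta,\delta_\eta>0$ such that
\[
\big\|u^\delta(t,x)-\varphi\big(|x|-X_\delta(t)-s(\theta)\big)\big\|_{L^\infty(\R^N)}\le\eta\quad\text{for all }t\ge T_\eta,\ 0\le\delta\le\delta_\eta .
\]
\item For all $\eta,\tau_1>0$, all sufficiently small $\delta>0$, and all $t\ge\tau_1L^2$,
\[
u^\delta(t,x)\ge\delta\ \text{ if }|x|<H_\delta(t)+s(\theta)-\eta,\qquad u^\delta(t,x)=0\ \text{ if }|x|>H_\delta(t)+s(\theta)+\eta .
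\]
\end{enumerate}
\end{theorem}

Part (1) assumes no relation between $t$ and $\delta$. Its case $\delta=0$ extends the theorem of \cite{RRR} to every $f$ satisfying $(\mathbf{f_m})$. The constants behave as follows.

\begin{proposition}[\underline{Semi-wave}]\label{const}
As $\delta\to0$ we have $\ell\asymp L$ and $c_N(\delta)=(N-1)/c_\delta+O(L^{-3})$. Moreover,
\[
\begin{array}{lll}
\ell=L+\log A+o(1),& c_\delta=2-\pi^2\ell^{-2}+O(\ell^{-3})&\text{if }\nu=3,\\[2pt]
\ell=L-\log L+\log(\pi A/2)+o(1),\quad& c_\delta=2-\frac14\pi^2\ell^{-2}+O(\ell^{-3})\quad&\text{if }\nu=1 .
\end{array}
\]
\end{proposition}

\begin{corollary}[\underline{Validity of the Cauchy problem}]\label{cor}
Assume $(\mathbf{f_m})$ and $(\mathbf I)$, and let $\delta\to0$.
\begin{enumerate}
\item For any $T_\delta\ge1$,
\[
\sup_{1\le t\le T_\delta}\|u^\delta(t)-U(t)\|_\infty\to0\quad\Longleftrightarrow\quad(c_0-c_\delta)T_\delta\to0 .
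\]
When $c_0=2$, this condition means $T_\delta=o(L^2)$.
\item If $c_0=2$, the lag $X_0-X_\delta$ at time $\tau L^2$ tends to $-\log\Theta_\nu(\tau)$, where
\[
\Theta_3(\tau)=\sum_{j\in\mathbb Z}\Big(1-\frac{2j^2}\tau\Big)e^{-j^2/\tau},\qquad \Theta_1(\tau)=\sum_{j\in\mathbb Z}(-1)^je^{-j^2/\tau}.
\]
\item For radial solutions of \eqref{fb} with $u_0^\delta\ge\delta$ on $\Omega(0)$, the constant in \eqref{radial} satisfies
\[
\hat h=s+o(1)+\begin{cases}L-3\log L+\log(4\pi^{5/2}A),&\nu=3,\\ L-2\log L+\log(\pi^{3/2}A),&\nu=1,\\ \ell_\delta,&\nu=0.\end{cases}
\]
\end{enumerate}
\end{corollary}

\begin{remark}
Let $\nu\in\{1,3\}$. The last term of $X_\delta$ is $-\frac\nu2\log t+o(1)$ for $t\ll L^2$, and it is $-\nu\log L+O(1)$ for $t\gg L^2$. Thus Bramson's term is present in the free boundary model, but it stops growing at $t\approx L^2$. It survives in the constant $\hat h$ and not in $c_N(\delta)$. This explains the limit found in \cite{CCTZ}.
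\end{remark}

The Stefan model has the boundary conditions $\tilde u=0$ and $V=\mu|\nabla\tilde u|$. With $\delta=1/\mu$, its weak form \cite{DG} is
\begin{equation}\label{stefan}
u_t=\Delta(u-\delta)_++f\big((u-\delta)_+\big),\qquad\tilde u=(u-\delta)_+ .
\end{equation}
Its semi-wave is as in Proposition A, with $q(\ell)=0$ in place of $q(\ell)=\delta$; see \cite{DL}.

\begin{theorem}[\underline{Stefan model}]\label{thS}
Theorem \ref{main} and Corollary \ref{cor}(1),(2) hold for \eqref{stefan}, with $c_\delta$, $\ell_\delta$ and $c_N(\delta)$ defined by its own semi-wave. So does Proposition \ref{const}, with $A/2$ in place of $A$.
\end{theorem}

The proofs compare the radii of level sets. In this unknown the linearized equation is a diffusion with invariant density $\rho$. On the scale $\ell$ it becomes a heat equation on $[0,1]$, with kernel $\cK_\nu$; for $\nu=3$ it is the radial heat equation on a three-sphere. We borrow the additive correction of Fife and McLeod \cite{FM}, the reflection argument of Jones \cite{J}, and the idea from \cite{NRR,RRR} that the diffusive zone determines the shift.

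Section 2 contains the estimates on semi-waves and a comparison lemma that is uniform in $\delta$. Section 3 treats the times $t\ll L^2$. Section 4 treats all later times and proves Theorem \ref{main} and Corollary \ref{cor}. Section 5 proves Theorem \ref{thS}.

\section{Basic results}

Below $\delta\ge0$ is small, and $m,C>0$ are constants independent of $\delta$. For $\delta=0$ we put $(c,\ell,q)=(c_0,\infty,\varphi)$. For $\delta>0$ we set $q=0$ on $(\ell,\infty)$.

\subsection{Weak solutions}
We use the classical theory of the enthalpy formulation (see \cite{Fr,DG}). Equation \eqref{weak} has a unique bounded solution in $C([0,\infty);L^1)$, and bounded distributional lower and upper solutions that are initially ordered remain ordered.

Suppose that a function is regular and at least $\delta$ in a moving domain, equals $\delta$ on the boundary, and vanishes outside. Then the singular part of $u_t-\Delta(u-\delta)_+$ is $(\delta V-|\nabla u|)\,dS$. So the function is an upper solution if $u_t-\Delta u\ge f(u)$ inside and $\delta V\ge|\nabla u|$ on the boundary. Lower solutions are obtained by reversing both inequalities.

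\begin{lemma}\label{short}
As $\delta\to0$, $u^\delta\to U$ locally uniformly in $(0,\infty)\times\R^N$. For $t\le T$ we have $u^\delta(t,x)\le C_Te^{-4c_0|x|}$, and $u^\delta(t,x)=0$ wherever $C_Te^{-4c_0|x|}<\delta$.
\end{lemma}

\begin{proof}
For a unit vector $e$ consider $C\min\{1,e^{-4c_0(x\cdot e-h_0-Kt)}\}$, replaced by $0$ where it is below $\delta$. This is an upper solution for large $C$ and $K$, which gives the second assertion.

Next write $u^\delta_t-\Delta u^\delta=f(u^\delta)-\Delta\min\{u^\delta,\delta\}$, and note that $\|\min\{u^\delta,\delta\}\|_2^2\le\delta\|u^\delta\|_1$. By Plancherel's theorem, the map $F\mapsto\int_0^t\Delta e^{(t-t')\Delta}F(t')\,dt'$ is bounded on $L^2((0,T)\times\R^N)$. Gronwall's inequality then gives $u^\delta\to U$ in this space.

For fixed $t>0$, the function $\int_0^t(u^\delta-\delta)_+$ has a uniformly bounded Laplacian, by \eqref{weak}. Hence it converges locally uniformly to $\int_0^tU>0$. The set $\{u^\delta(t)\ge\delta\}$ grows with $t$, because $\delta\mathbf 1_E$ is a lower solution for every measurable set $E$. It follows that $u^\delta\ge\delta$ on any given compact subset of $(0,\infty)\times\R^N$ once $\delta$ is small. There $u^\delta$ solves the semilinear heat equation, and interior estimates complete the proof.
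\end{proof}

\subsection{Uniform estimates for semi-waves}
On $(-\infty,\ell]$ define
\[
a=\frac{\rho'}{2\rho},\qquad b=-\frac{q''}{q'}=\frac c2-a,\qquad \cL=\partial_\xi^2+2a\partial_\xi,\qquad D(\xi)=1+\min\{\xi_+,\ell-\xi\}.
\]
We write $a_0,\rho_0$ for $a,\rho$ when $\delta=0$. Put $\cA_3(y)=\pi\cot\pi y$ and $\cA_1(y)=-\frac\pi2\tan\frac{\pi y}2$.

\begin{lemma}\label{ode}
\begin{enumerate}
\item We have $mq(1-q)\le-q'\le\min\{cq,C(1-q)\}$ and $|a|\le C$. For $\xi\le0$, $\int_{-\infty}^\xi\rho\le C\rho(\xi)$. Also $q\to\varphi$ uniformly as $\delta\to0$.
\item If $\nu=0$, there are $a_*,Z>0$ such that $a\le-a_*$ on $[Z,\ell]$.
\item If $\nu\in\{1,3\}$, then $|a_0'|\le C$, $a_0'\le Ce^{-\xi/2}$, and $|a|+|b-1|\le C/D$. Moreover,
\begin{equation}\label{aa0}
a\le a_0+C\ell^{-2}\ \text{ for }\xi\le\ell,\qquad |a-a_0|\le C(1+\xi_+)\ell^{-2}\ \text{ for }\xi\le\ell/2 .
\end{equation}
For $\delta>0$ and $0<\xi<\ell$,
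\begin{equation}\label{rho}
\rho\asymp(1+\xi)^{\nu-1}\frac{(1+\ell-\xi)^2}{\ell^2},\qquad \min\{\xi,\ell-\xi\}\,\Big|a-\frac1\ell\cA_\nu\Big(\frac\xi\ell\Big)\Big|\le\frac CD .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{ode} and Proposition \ref{const}]
\textbf{Step 1.} The phase plane.

Write $-q'=P_c(q)$, so that $P_c'=c-f/P_c$ and $P_c(1)=0$. Subtracting two such equations, as in \cite[Lemma 4.1]{CCTZ}, gives
\begin{equation}\label{P}
0<P_c(v)-P_{c_0}(v)=(c_0-c)\int_v^1\exp\Big(-\int_v^{v'}\frac f{P_cP_{c_0}}\Big)dv'\le(c_0-c)(1-v).
\end{equation}
We also have $P_{c_0}(v)\asymp v(1-v)$, $P_c(\delta)=c\delta$, $P_c'<c$, and
\[
a=\frac{f(q)}{P_c(q)}-\frac c2\le\frac{f(q)}{P_{c_0}(q)}-\frac c2 .
\]
These facts give (1), as well as $\ell\asymp L$ and $q\le\varphi$ on $[0,\ell]$. They also give $|q-\varphi|\le C(c_0-c)$ on $(-\infty,0]$.

If $\nu=0$, then $f(v)/P_{c_0}(v)\to1/\lambda_+<c_0/2$ as $v\to0$. This proves (2). Hence $\rho(\ell)\le Ce^{-2a_*\ell}$, and $c_N(\delta)-(N-1)/c$ is exponentially small in $\ell$.

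\textbf{Step 2.} Comparison with $\varphi$ when $c_0=2$.

Let $k^2=1-c^2/4$, $g=\sqrt\rho$ and $W=1-f'(q)$. Then
\[
g''+k^2g=Wg,\qquad |W|\le Ce^{-3\xi/4}\ \text{ on }[0,\ell].
\]
Gronwall's inequality gives $g\le C(1+\xi)$ on $[0,\ell]$. For $\delta=0$ it gives $g_0=\alpha_1^0+\alpha_2^0\xi+O(e^{-\xi/2})$, with the corresponding expansion of $g_0'$. Here $\alpha_2^0=A$ if $\nu=3$, and $(\alpha_1^0,\alpha_2^0)=(A,0)$ if $\nu=1$. Since $a_0'=W_0-a_0^2$, the assertions on $a_0$ follow.

The function $E=e^\xi(q-\varphi)$ satisfies $E''=O(e^{-3\xi/4})E+(2-c)e^\xi q'$. Its Cauchy data at $0$ are $O(k^2)$, and $e^\xi|q'|\le Ce^{\xi/8}$. Applying Gronwall's inequality to $E$, and then to $g-g_0$, we obtain on $[0,\ell]$
\begin{equation}\label{close}
|q-\varphi|\le Ck^2e^{-3\xi/4},\qquad|g-g_0|+|g'-g_0'|\le Ck^2(1+\xi)^3 .
\end{equation}
Now $a(\ell)=f(\delta)/(c\delta)-c/2\to-1/2$, whereas $a_0(\ell)\to0$. So \eqref{close} forces $\ell\ge k^{-1/2}$ for small $\delta$.

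\textbf{Step 3.} The oscillatory tail.

Variation of constants gives
\[
g(\xi)=\alpha_1\cos k\xi+\alpha_2\frac{\sin k\xi}k+\int_\xi^\ell\frac{\sin k(z-\xi)}kWg\,dz,
\]
where $\alpha_1=g(0)-\int_0^\ell k^{-1}\sin(kz)Wg$ and $\alpha_2=g'(0)+\int_0^\ell\cos(kz)Wg$. By Step 2, $\alpha_i=\alpha_i^0+O(k^2)$. Thus $g=B\sin(k\xi+\vartheta)$, up to a remainder that is $O(e^{-\xi/2})$ together with its derivative, and
\[
Bk\to A,\ \ \vartheta=O(k)\quad\text{if }\nu=3;\qquad B\to A,\ \ \vartheta=\tfrac\pi2+O(k)\quad\text{if }\nu=1 .
\]
The remainder and its derivative vanish at $\ell$, so $k\cot(k\ell+\vartheta)=a(\ell)$. Since $g>0$ on $[0,\ell]$, we conclude that
\[
k\ell+\vartheta=\pi-(2+o(1))k,\qquad c\delta e^{c\ell/2}=g(\ell)=(2+o(1))Bk .
\]
This gives the expansions of $\ell$ and $c_\delta$, and the first part of \eqref{rho}. In particular $\rho(\ell)/\int\rho\asymp\ell^{-3}$, which proves the estimate for $c_N(\delta)$.

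For $\xi$ beyond a fixed constant, $a=k\cot(k\xi+\vartheta)+O(e^{-\xi/4})$. The function $\ell^{-1}\cA_\nu(\xi/\ell)$ has the same form, with the argument changed by $O(k)$ and the prefactor by $O(k^2)$. So the two differ by $O(D^{-2})$ where $D$ is large. Together with $|a|\le C$, this gives the second part of \eqref{rho} and $|a|+|b-1|\le C/D$.

Finally, the Wronskian of $g$ and $g_0$ is
\[
gg_0\,(a-a_0)=-\int_{-\infty}^\xi gg_0\,\big(k^2+f'(q)-f'(\varphi)\big).
\]
By \eqref{close} and \eqref{rho}, the right side is $O(k^2(1+\xi_+)gg_0)$ for $\xi\le\ell/2$. It is negative for $\xi$ beyond a fixed constant. This proves \eqref{aa0}.
\end{proof}

\subsection{A comparison principle for level sets}
Fix a smooth nonincreasing $\zeta$ with $\zeta=1$ on $(-\infty,2]$ and $\zeta=0$ on $[3,\infty)$. Let $I_t=\{\xi\in\R:-\log^2t\le\xi\le\ell\}$.

Given a continuous increasing function $R$ on $I_t$ and a function $s$ on the sphere, define $\psi(x)$ by $|x|=R(\psi)+s(\theta)$. If $|x|-s(\theta)$ lies below or above the range of $R$, put $\psi=-\infty$ or $\psi=+\infty$ respectively. For small $\varepsilon>0$ we write
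\[
u\preceq_\varepsilon R+s\ \text{ if }\ u\le q(\psi)+\varepsilon\zeta(\psi),\qquad u\succeq_\varepsilon R+s\ \text{ if }\ u\ge q(\psi)-\varepsilon\zeta(\psi).
\]
Both $q\pm\varepsilon\zeta$ are nonincreasing. So the first relation persists when $R+s$ is raised, and the second when it is lowered.

A \emph{profile} is a $C^1$ function $R(t,\xi)$, $\xi\in I_t$, piecewise $C^2$ in $\xi$, with $R_\xi>0$ and $R\ge t$. We further require that $|R_t|\le2c_0$ and
\begin{equation}\label{reg}
|R_\xi-1|\le\tfrac12,\qquad|R_{\xi\xi}|\le1
\end{equation}
hold for $\xi\le3$. Put
\[
\cE[R]=R_t+\frac{N-1}R-\frac{R_{\xi\xi}}{R_\xi^2}-cR_\xi+b\Big(R_\xi-\frac1{R_\xi}\Big),\qquad\cB[R]=\Big(R_t-\frac c{R_\xi}\Big)\Big|_{\xi=\ell}.
\]
Let $e(t)\in[0,1]$ be continuous. We call $R$ an \emph{upper profile with error $e$} if $\cE,\cB\ge-e$ and \eqref{reg} holds everywhere. We call it a \emph{lower profile with error $e$} if $\cE,\cB\le e$ and $R_{\xi\xi}+bR_\xi\ge0$ wherever \eqref{reg} fails. The condition on $\cB$ is void for $\delta=0$.

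\begin{lemma}\label{comp}
There are $\eta_0,\beta,C>0$ with the following property. Let $0<\eta\le\eta_0$, $s\in C^2(\mathbb S^{N-1})$, and $T\ge T_0(\eta,s)$, where $T_0$ is independent of $\delta$. Let $R$ be an upper profile on $[T,T')$, $T'\le\infty$, with $\int e\le1$. If $u^\delta(T)\preceq_\eta R(T)+s$, then
\[
u^\delta(t)\preceq_{\varepsilon(t)}R(t)+s+C\eta+\int_T^te\quad\text{on }[T,T'),\qquad\varepsilon(t)=\eta e^{-\beta(t-T)}+2t^{-3/2}.
\]
The symmetric statement holds for lower profiles.

If $\delta=0$, one may restrict all the relations to $\psi\le\xi_1$, where $\xi_1>3$. It then suffices that $R$ be defined for $\xi\le\xi_1$, provided that for all $t$ we have $U\le\varphi(\xi_1)$ for $|x|\ge R(t,\xi_1)+s$ in the upper case, and $U\ge\varphi(\xi_1)$ for $|x|\le R(t,\xi_1)+s$ in the lower case.
\end{lemma}

\begin{proof}
Choose $\beta$ and $M$ such that $f'\le-2\beta$ on a neighbourhood of $[q(-M),1]$, for all small $\delta$. Let
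\[
\varepsilon_1=\eta e^{-\beta(t-T)}+t^{-3/2},\qquad S(t)=\int_T^t(e+K\varepsilon_1),
\]
with $K$ to be chosen. Let $\psi$ correspond to $R\pm S+s$, and put $J=1/R_\xi$. Let $\Xi$ be a smooth cut-off, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define
\[
u^\pm=1-\Xi(\psi+\log^2t)\,(1-q(\psi))\pm\varepsilon_1\zeta(\psi).
\]

With $z=|x|-s(\theta)$ we have $\psi_t=-J(R_t\pm S')$, $\nabla\psi=J\nabla z$ and $\Delta\psi=J\Delta z-J^3R_{\xi\xi}|\nabla z|^2$. The equation for $q$ therefore gives
\[
\frac{(\partial_t-\Delta)q(\psi)-f(q(\psi))}{|q'(\psi)|J}=\cE[R]\pm S'+O_s(t^{-2})-\frac{|\nabla_\theta s|^2}{|x|^2}J^2(R_{\xi\xi}+bR_\xi).
\]
The last term is $O_s(t^{-2})$ where \eqref{reg} holds. Elsewhere it has the sign required of a lower solution. So for large $T$, the right side multiplied by $\pm1$ is at least $(K-1)\varepsilon_1$.

It remains to check the terms coming from $\zeta$ and $\Xi$. They vanish for $\psi\ge3$. For $-M\le\psi\le3$ they are at most $C\varepsilon_1$ in size as long as $K\varepsilon_1\le1$, and $|q'|J\ge m$ there. We fix $K$ large enough to absorb them, and then take $\eta_0$ small. For $\psi\le-M$, the term $\pm\varepsilon_1$ gives a margin $\beta\varepsilon_1$, since $f'\le-2\beta$ and $|\varepsilon_1'|\le\beta\varepsilon_1$. This margin exceeds the error $O(e^{-m\log^2t})$ caused by $\Xi$.

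On $\{\psi=\ell\}$ we have $|\nabla u^\pm|=c\delta J|\nabla z|$ and $V=(R_t\pm S')/|\nabla z|$. Hence $\delta V-|\nabla u^\pm|$ has the sign of
\[
\cB[R]\pm S'-cJ|\nabla_\theta s|^2|x|^{-2},
\]
which is the required one. Thus $u^+$ is an upper solution and $u^-$ is a lower solution. They are ordered with $u^\delta$ at time $T$, and $S\le C\eta+\int e$, so the comparison principle gives the claim. For $\delta=0$ we apply the classical comparison principle on $\{\psi<\infty\}$ or on $\{\psi<\xi_1\}$.
\end{proof}

We shall write profiles in two ways, always with $J=1/R_\xi$. If $R=Y(t)+\xi+\Phi(t,\xi)$, then
\begin{equation}\label{E1}
\begin{aligned}
\cE&=Y'-c+\tfrac{N-1}R+\Phi_t-J^2\Phi_{\xi\xi}-2a\Phi_\xi-bJ\Phi_\xi^2,\\
\cB&=Y'-c+\Phi_t+cJ\Phi_\xi .
\end{aligned}
\end{equation}
When $|\Phi_\xi|\le1/2$, the first line gives
\begin{equation}\label{E2}
\cE=Y'-c+\tfrac{N-1}R+\Phi_t-\cL\Phi-\Phi_\xi^2+O\big(|\Phi_\xi\Phi_{\xi\xi}|+|\Phi_\xi|^3+|b-1|\Phi_\xi^2\big).
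\end{equation}
If instead $R=Y(t)+z$, where $\xi=z-\phi(t,z)$, then $J=1-\phi_z$ and
\begin{equation}\label{E3}
\begin{aligned}
J\cE&=\big(Y'-c+\tfrac{N-1}R\big)J+\phi_t-\phi_{zz}-2a(\xi)\phi_z-b(\xi)\phi_z^2,\\
J\cB&=(Y'-c)J+\phi_t+cJ\phi_z .
\end{aligned}
\end{equation}
In this form, $R_{\xi\xi}+bR_\xi\ge0$ is equivalent to $\phi_{zz}+bJ^2\ge0$.

\section{The Bramson regime}

In this section we follow $u^\delta$ up to the time $\eta^2\ell^2$, which is infinite if $\delta=0$. Put
\[
Y(t)=ct-\Big(\frac{N-1}c+\frac\nu2\Big)\log t .
\]

\subsection{Upper and lower profiles}
We define
\[
R^+=Y+\xi+\Phi(t,\xi),\qquad R^-=Y+z\ \text{ with }\ \xi=z-\phi(t,z),
\]
where $\Phi$ and $\phi$ depend on a small $\eta$ and a large $T$ as follows.

\emph{Case $\nu\in\{1,3\}$.} Let $w(0)=0$ and $w'=2\nu\rho_0^{-1}\int_{-\infty}^\xi\rho_0$. By the expansion of $g_0$,
\begin{equation}\label{w}
w''+2a_0w'=2\nu,\quad w'=2\xi_++O(1),\quad w=\xi_+^2+O(1+|\xi|),\quad w''=O(1).
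\end{equation}
Fix a smooth concave nondecreasing map $y\mapsto\bar y$ that is the identity for $y\le1/4$ and is constant for $y\ge1/2$. Let $\bar\xi=\ell\,\overline{(\xi/\ell)}$, with $\bar\xi=\xi$ if $\delta=0$. With $n=N+3$, set
\begin{equation}\label{prof1}
\begin{aligned}
\Phi&=\log\Big(e^{-w(\bar\xi)/4t}+\kappa_+\big(1+\bar\xi_+^2/t\big)^{-n}\Big),&\kappa_+&=\frac{\eta T}t+\frac t{\ell^2},\\
\phi&=2\log\frac{e^{-w(z)/8t}-\kappa_-}{1-\kappa_-},&\kappa_-&=\frac{\eta T}t .
\end{aligned}
\end{equation}

\emph{Case $\nu=0$.} With a small fixed $\gamma>0$, set
\begin{equation}\label{prof0}
\begin{aligned}
\Phi&=\log(1+\kappa_+e^{\gamma\xi}),&\kappa_+&=\eta e^{-\gamma^2(t-T)}+e^{-t^{2/3}}+t^{-1/2}e^{-\gamma\ell},\\
\phi&=2\log(1-\kappa_-e^{\gamma z}),&\kappa_-&=\eta e^{-\gamma^2(t-T)} .
\end{aligned}
\end{equation}

In both cases $\phi$ decreases to $-\infty$ at a finite value of $z$. So $R^-(t,\cdot)$ is bounded above, uniformly in $\delta$.

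\begin{lemma}\label{early}
For small $\eta$ and $T\ge T_1(\eta)$, $R^+$ is an upper profile and $R^-$ is a lower profile on $[T,\eta^2\ell^2]$, with $\int e\le C\eta$.
\end{lemma}

\begin{proof}
We take $\eta T\ge1$, so that $\kappa_\pm\ge1/t$ in \eqref{prof1}. For both profiles,
\begin{equation}\label{curv}
t\big(Y'-c+\tfrac{N-1}R\big)=-\tfrac\nu2+O(t^{-1/4})\quad\text{where }|R-Y|\le Ct^{3/4}.
\end{equation}
Also $t(Y'-c)\ge-N-1$.

\textbf{Step 1.} The upper profile for $\nu\in\{1,3\}$.

Write $e^\Phi=G+F$, where $G$ and $F$ are the two terms in \eqref{prof1}. Put $v=\bar\xi_+^2/t$, $\varpi=F/(G+F)$ and $v_*=16\log(1/\kappa_+)\le16\log t$. Then
\begin{equation}\label{dom}
(1-\varpi)(1+v)\le C\kappa_+^{-1}e^{-v/8}\le C\kappa_+\quad\text{for }v\ge v_* .
\end{equation}
Consequently
\[
|\Phi_\xi|\le C\min\Big\{\frac{1+\xi_+}t,\sqrt{\frac{\log t}t}\Big\},\qquad|\Phi_{\xi\xi}|\le\frac{C\log t}t,
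\]
and $\Phi_\xi=0$ for $\xi\ge\ell/2$. So the remainder in \eqref{E2} is $O(t^{-5/4})$. The main part is
\[
\Phi_t-\cL\Phi-\Phi_\xi^2=(1-\varpi)\frac{G_t-\cL G}G+\varpi\frac{F_t-\cL F}F .
\]
On $[0,\ell/2]$ we have $|a|\bar\xi+|\bar\xi\bar\xi''|\le C$. Since also $|t\kappa_+'|\le\kappa_+$, we find
\[
t\,\frac{F_t-\cL F}F\ge-1+\frac{nv-C}{1+v},\qquad t\,\frac{|G_t-\cL G|}G\le C(1+v).
\]

Suppose that $v\ge v_*$. Then \eqref{dom} gives $t\cE\ge-(N+1)+(n-1)-\frac12>0$, for small $\eta$ and large $T$. The point $\xi=\ell$ lies in this region, and the same bound holds for $t\cB$.

Suppose that $v\le v_*$. Then $\bar\xi_+^2\le16t\log(\ell^2/t)<\ell^2/16$, so $\bar\xi=\xi$. By \eqref{w} and \eqref{aa0},
\[
t\,\frac{G_t-\cL G}G=\frac{\cL w}4+\frac{4w-w'^2}{16t}=\frac\nu2+O\Big(\frac{\sqrt t}\ell+t^{-1/4}\Big).
\]
Combining this with \eqref{curv}, we get
\[
t\cE\ge\varpi\Big(\frac{nv-C}{1+v}-1-\frac\nu2\Big)-C\Big(\frac{\sqrt t}\ell+t^{-1/4}\Big).
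\]
The first bracket is positive when $v$ exceeds a fixed constant. For smaller $v$ we have $\varpi\le C\kappa_+$. So we may take
\begin{equation}\label{err}
e=C\big(\eta Tt^{-2}+\ell^{-1}t^{-1/2}+t^{-5/4}\big),
\end{equation}
whose integral over $[T,\eta^2\ell^2]$ is at most $C\eta$.

\textbf{Step 2.} The lower profile for $\nu\in\{1,3\}$.

Here $z\le C\sqrt{t\log t}$, $z_+\le\xi_+\le\ell$, and $J\ge1$. Put
\[
v=\frac{w(z)}t,\qquad\tilde v=\frac{w'(z)^2}{4t},\qquad\sigma=\frac{e^{-v/8}}{e^{-v/8}-\kappa_-}\ge1 .
\]
By \eqref{w}, $|v-\tilde v|\le t^{-1/4}$. Differentiation gives
\[
\phi_z=-\frac{\sigma w'}{4t},\qquad\phi_{zz}=-\frac{\sigma w''}{4t}-\frac{\sigma(\sigma-1)\tilde v}{8t},\qquad t\phi_t\le\frac{\sigma v}4+2(\sigma-1).
\]
Hence
\begin{equation}\label{low}
t\big(\phi_t-\phi_{zz}-2a_0(z)\phi_z-\phi_z^2\big)\le\frac\nu2+t^{-1/4}+(\sigma-1)\Big(4-\frac{\sigma\tilde v}8\Big).
\end{equation}
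Two more terms occur in \eqref{E3}.

The first is $2(a(\xi)-a_0(z))|\phi_z|$. For $z\le t^{1/4}$ we have $|\xi-z|\le Ct^{-1/2}$ and $|\phi_z|\le Ct^{-3/4}$. For $z\ge t^{1/4}$ we have $\xi\ge z$, so $a_0(\xi)-a_0(z)\le Ce^{-z/2}$. By \eqref{aa0}, this term is at most $C(t^{-5/4}+\ell^{-2})J$.

The second is $(1-b(\xi))\phi_z^2$, and \eqref{aa0} gives $1-b(\xi)\le C/(1+z_+)$. Where $\sigma\le2$, the term is at most $Ct^{-5/4}$. Where $\sigma\ge2$ we have $z\ge\sqrt t$, and the term is at most $\sigma(\sigma-1)\tilde v/(16t)$.

Adding these bounds to \eqref{curv} and \eqref{low}, we obtain
\[
tJ\cE\le(\sigma-1)\Big(4-\frac{\tilde v}{16}\Big)+C\big(t^{-1/4}+t\ell^{-2}\big)J .
\]
The first term is nonpositive for $\tilde v\ge64$, and is at most $C\kappa_-$ otherwise. Thus $\cE\le e$, with $e$ as in \eqref{err}.

For $z\le\sqrt t$, \eqref{reg} holds and $\xi<\ell$. For $z\ge\sqrt t$ we have $b\ge3/4$ and $\phi_{zz}\ge-\frac12\phi_z^2-|\phi_z|$, so $\phi_{zz}+bJ^2\ge0$. There we also have $\phi_t\le C\sigma t^{-1}\log t\le|\phi_z|$. Since $Y'<c$, it follows that $\cB\le0$.

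\textbf{Step 3.} The case $\nu=0$.

For the upper profile let $\varpi=\kappa_+e^{\gamma\xi}/(1+\kappa_+e^{\gamma\xi})$. Then $\Phi_\xi=\gamma\varpi$, $0\le\Phi_{\xi\xi}\le\gamma^2\varpi$ and $\Phi_t\ge-\gamma^2\varpi$. For $\xi\ge Z$, the terms of $\cE$ in \eqref{E1} that contain $\Phi$ add up to at least $(2a_*\gamma-C\gamma^2)\varpi$. This is at least $a_*\gamma\varpi$ if $\gamma$ is small. For $\xi\le Z$ these terms are $O(\kappa_+)$. The remaining terms are $O(t^{-5/4})$ for $\xi\le t^{3/4}$. For $\xi\ge t^{3/4}$ they are $O(1/t)$, and there $\varpi\ge1/2$. Finally $\varpi\ge\frac12t^{-1/2}$ at $\xi=\ell$, so $\cB\ge-C/t+m\varpi\ge0$.

For the lower profile let $\sigma=\kappa_-e^{\gamma z}/(1-\kappa_-e^{\gamma z})$. Then $\phi_z=-2\gamma\sigma$, $\phi_{zz}=-2\gamma^2\sigma(1+\sigma)$ and $\phi_t=2\gamma^2\sigma$. For $z\ge Z$ we have $a(\xi)\le-a_*$ and $b(\xi)\ge1$. If $\gamma\le a_*$, then
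\[
\phi_t-\phi_{zz}-2a\phi_z-b\phi_z^2\le4\gamma(\gamma-a_*)\sigma-2\gamma^2\sigma^2\le0 .
\]
In the same region $\phi_{zz}+bJ^2\ge0$, and $\cB\le0$. For $z\le Z$ the terms containing $\phi$ are $O(\kappa_-)$. Also $Y'-c+(N-1)/R\le Ct^{-5/4}$ everywhere. So for both profiles we may take $e=C(\kappa_++t^{-5/4})$, whose integral is at most $C\eta$.
\end{proof}

\subsection{The Cauchy problem}
Let $\delta=0$, so that $Y=X_0$. By \cite{AW}, $U\to1$ locally uniformly, and comparison with the ODE gives $\sup U(t)\le1+o(1)$. Reflection in hyperplanes \cite{J} shows that $e\cdot\nabla U<0$ on $\{x\cdot e>h_0\}$ for every unit vector $e$.

Thus for each $M$, all large $t$ and all $\xi\ge-M$, there is a unique $r(t,\xi,\theta)>2h_0$ with $U(t,r\theta)=\varphi(\xi)$. Moreover,
\begin{equation}\label{lip}
|\nabla_\theta r|\le\frac{rh_0}{\sqrt{r^2-h_0^2}}\le2h_0 .
\end{equation}
If $r(t,\xi,\cdot)\le R(\xi)+s$ for all $\xi\ge-M$, then $U(t)\preceq_\varepsilon R+s$, provided that $\varepsilon>1-\varphi(-M)$ and $t$ is large. Conversely, $U(t)\preceq_\varepsilon R+s$ implies $r(t,\xi,\cdot)\le R(\xi+C_M\varepsilon\mathbf 1_{\xi\le3})+s$ for $\xi\ge-M$ and small $\varepsilon$. Lower bounds are related in the same way.

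\begin{lemma}\label{cauchy}
There are a Lipschitz function $s$ and times $T_j\to\infty$ with the following property. For each small $\eta$ and all large $j$, the profiles $R^\pm$ with $\delta=0$ and $T=T_j$ satisfy
\[
U(T_j)\preceq_{\eta/2}R^+(T_j)+s+\eta,\qquad U(T_j)\succeq_{\eta/2}R^-(T_j)+s-\eta .
\]
\end{lemma}

\begin{proof}
Put $\Psi(t,\xi,\theta)=r(t,\xi,\theta)-X_0(t)-\xi$.

\textbf{Step 1.} Rough bounds.

Fix a small $\eta$, and choose $t_1$ with $U(t_1)\le1+\eta/2$. Since $U(t_1,x)\le Ce^{-4c_0|x|}$ and $\varphi(\xi)\ge\frac12e^{-c_0\xi_+}$, we have $U(t_1)\preceq_\eta R^+(T)$ for large $T$. Since $R^-(T)$ is bounded above, $U(t_2)\succeq_\eta R^-(T)$ for some $t_2$. We apply Lemmas \ref{comp} and \ref{early} to time translates of $U$. This gives a constant $C_0$ such that, for every $M$ and all large $t$,
\begin{equation}\label{rough}
\begin{aligned}
|\Psi+\xi_+^2/4t|&\le C_0&&\text{for }-M\le\xi\le M\sqrt t,&&\text{if }\nu\in\{1,3\},\\
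|\Psi|&\le C_0&&\text{for }|\xi|\le M,&&\text{if }\nu=0 .
\end{aligned}
\end{equation}
It also gives, uniformly for $\xi\ge3$ as $t\to\infty$,
\begin{equation}\label{tail}
e^\Psi\le\begin{cases}Ce^{-\xi^2/5t}+o(1)(1+\xi^2/t)^{-n},&\nu\in\{1,3\},\\ C+o(1)e^{\gamma\xi},&\nu=0.\end{cases}
\end{equation}

\textbf{Step 2.} Compactness for $\nu\in\{1,3\}$.

Let $z=|x|-X_0(t)$. The function $\tilde U=e^zU$ satisfies
\[
\tilde U_t=\tilde U_{zz}+\frac{\Delta_\theta\tilde U}{|x|^2}+\Big(X_0'-2+\frac{N-1}{|x|}\Big)(\tilde U_z-\tilde U)+\Big(\frac{f(U)}U-1\Big)\tilde U .
\]
Take $T_j\to\infty$, put $\tau=t/T_j$ and $y=z/\sqrt{T_j}$, and dilate local coordinates on the sphere by $\sqrt{T_j}$. For $(\tau,y)$ in compact subsets of $(0,\infty)^2$, the equation becomes uniformly parabolic with bounded coefficients. By \eqref{rough}, $\tilde U\asymp T_j^{(\nu-1)/4}$ there. Interior estimates show that $\log\tilde U$ is equicontinuous in $(\tau,y)$.

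At $z=\xi+\Psi$ we have $\tilde U=(1+o(1))A\xi^{(\nu-1)/2}e^\Psi$. Using \eqref{lip} for the angular variable, we find a subsequence along which
\[
\Psi(\tau T_j,y\sqrt{T_j},\theta)-\tfrac\nu2\log\tau\to\log p(\tau,y,\theta)
\]
locally uniformly for $\tau,y>0$. By \eqref{rough},
\begin{equation}\label{gauss}
e^{-C_0}\Gamma\le p\le e^{C_0}\Gamma,\qquad\Gamma(\tau,y)=\tau^{-\nu/2}e^{-y^2/4\tau}.
\end{equation}

\textbf{Step 3.} Identification of the limit for $\nu\in\{1,3\}$.

Fix $\theta_0$ and $0<\tau_1<\tau_2$, and regard $y$ as the radius in $\R^\nu$. Let $\hat p$ be the bounded solution of the heat equation in $\R^\nu$ with $\hat p(\tau_1)=p(\tau_1,\cdot,\theta_0)$. We claim that for every $M$,
\begin{equation}\label{claim}
\Psi(\tau_2T_j,\xi,\theta_0)-\tfrac\nu2\log\tau_2-\log\hat p\big(\tau_2,\xi_+/\sqrt{T_j}\big)\to0
\end{equation}
uniformly for $-M\le\xi\le M\sqrt{T_j}$.

Take radial solutions $p^\pm$ of the heat equation with smooth data at $\tau_1$ such that $p^-\le\hat p\le p^+$. We choose $p^+(\tau_1)$ to be at least $e^{C_0}\tau_1^{-\nu/2}$ near $0$, and a positive constant for large $y$. We choose $p^-(\tau_1)$ to be $e^{-C_0-1}\Gamma(\tau_1)$ plus a nonnegative function in $C_c^\infty(0,\infty)$. By dominated convergence, $p^\pm(\tau_2)$ can be made arbitrarily close to $\hat p(\tau_2)$. For a large $M'>M$ we have
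\[
p^+\ge e^{C_0}\Gamma,\qquad p^-\le e^{-C_0}\Gamma\qquad\text{on }[\tau_1,\tau_2]\times\{M'\}.
\]
The second inequality holds because a solution with compactly supported data at $\tau_1$ decays faster in $y$ than $\Gamma$.

A smooth even function is a smooth function of $y^2$. So we may write $\log p^\pm=\Lambda^\pm(\tau,y^2)$, with $\Lambda^\pm(\tau,v)$ smooth on $[\tau_1,\tau_2]\times\R$. For $v\ge0$,
\[
\Lambda^\pm_\tau=2\nu\Lambda^\pm_v+4v\big(\Lambda^\pm_{vv}+(\Lambda^\pm_v)^2\big).
\]
For $\tau_1T_j\le t\le\tau_2T_j$ and $\xi\le\xi_1:=M'\sqrt{T_j}$, define
\[
\tilde R^\pm=2t-\tfrac{N-1}2\log t-\tfrac\nu2\log T_j+\xi+\Lambda^\pm\big(t/T_j,\,w(\xi)/T_j\big).
\]
By \eqref{E2} and \eqref{w}, $\cE[\tilde R^\pm]=O(T_j^{-5/4})$.

Given $\eta$, choose a smooth $s_\eta\ge\eta+2h_0\operatorname{dist}(\cdot,\theta_0)$ with $s_\eta(\theta_0)\le2\eta$. By Step 2, \eqref{rough} and \eqref{lip}, we have $\tilde R^--s_\eta\le r\le\tilde R^++s_\eta$ for large $j$. This holds at $t=\tau_1T_j$, for $\xi\le\xi_1$ above any fixed lower bound, and it holds at $\xi=\xi_1$ for all $t$. The last part of Lemma \ref{comp} gives the same inequalities at $t=\tau_2T_j$, up to $C\eta+o(1)$. We evaluate them at $\theta_0$, and let $\eta\to0$ and $p^\pm\to\hat p$. This proves \eqref{claim}.

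It follows that $p(\cdot,\cdot,\theta_0)$ solves the heat equation in $\R^\nu$ for $\tau>0$. Its mass is constant and, by \eqref{gauss}, concentrates at the origin as $\tau\to0$. Therefore $p=e^{s(\theta_0)}\Gamma$ for some number $s(\theta_0)$. By \eqref{claim} and \eqref{lip}, the function $s$ is Lipschitz and
\begin{equation}\label{conv}
\Psi(T_j,\xi,\theta)+\frac{\xi_+^2}{4T_j}\to s(\theta)\quad\text{uniformly in }\theta\text{ and }-M\le\xi\le M\sqrt{T_j}.
\end{equation}

\textbf{Step 4.} The case $\nu=0$.

Take $t_j\to\infty$ such that $U(t_j+t,X_0(t_j)\theta+x)$ converges locally uniformly, for every $\theta$ in a countable dense set. By \eqref{lip}, each limit depends only on $t$ and $x\cdot\theta$. By \eqref{rough}, it lies between two translates of $\varphi(x\cdot\theta-c_0t)$.

We now use Rothe's theorem \cite{Ro}. If $c_0>2$, a one-dimensional solution that starts between two translates of $\varphi$ converges uniformly, in the frame of speed $c_0$, to a translate $\varphi(\cdot-s(\theta))$. Let $T_j=t_j+t_j'$, where $t_j'\to\infty$ sufficiently slowly. Using \eqref{lip} again, we get a Lipschitz function $s$ such that $\Psi(T_j,\xi,\theta)\to s(\theta)$ uniformly in $\theta$ and $|\xi|\le M$.

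\textbf{Step 5.} Conclusion.

Fix $\eta$, and recall that $\kappa_+(T_j)\ge\eta=\kappa_-(T_j)$. It suffices to show that for every $M$ and all large $j$,
\[
R^-(T_j,\xi)+s-\eta\le r(T_j,\xi,\cdot)\le R^+(T_j,\xi)+s+\eta\quad\text{for }\xi\ge-M .
\]
Let $\nu\in\{1,3\}$, and let $M'$ be large, depending on $\eta$. For $\xi\ge M'\sqrt{T_j}$, the upper bound follows from \eqref{tail}. The lower bound holds there because $R^-(T_j)\le X_0(T_j)+C_\eta\sqrt{T_j}$ and $r$ increases in $\xi$. For smaller $\xi$, both follow from \eqref{conv}, since $\Phi\ge-w/4t$, and $\phi\le-w/4t$ for $z\ge0$. For $\nu=0$ we split at $\xi=M'$ instead, and use Step 4 together with $\phi\le0\le\Phi$.
\end{proof}

\subsection{Estimates up to the time $\eta^2\ell^2$}
From now on $s$ is the function of Lemma \ref{cauchy}.

\begin{proposition}\label{stage1}
For each small $\eta$ there is an arbitrarily large $T$ such that, for all sufficiently small $\delta\ge0$ and all $t\in[T,\eta^2\ell^2]$,
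\[
u^\delta(t)\preceq_{2\eta}R^+(t)+s+C\eta,\qquad u^\delta(t)\succeq_{2\eta}R^-(t)+s-C\eta .
\]
\end{proposition}

\begin{proof}
Choose a smooth $\tilde s$ with $|\tilde s-s|\le\eta$, and then take $T=T_j$ with $j$ large. By Lemmas \ref{comp} and \ref{early}, it suffices to check that
\[
u^\delta(T)\preceq_\eta R^+(T)+\tilde s+3\eta,\qquad u^\delta(T)\succeq_\eta R^-(T)+\tilde s-3\eta .
\]
For $\delta=0$, Lemma \ref{cauchy} and $U(T)>0$ give these inequalities with a positive gap on every bounded set. As $\delta\to0$, both sides converge uniformly on bounded sets, by Lemmas \ref{short} and \ref{ode}. The lower function has uniformly bounded support, so the second relation holds.

It remains to check the first relation for large $|x|$. If $\psi\le\ell$, then $|x|\ge\psi/2$ and $q(\psi)\ge\frac12e^{-c_0\psi}$, so Lemma \ref{short} gives $u^\delta(T)\le q(\psi)$. If $\psi>\ell$, then $|x|\ge\ell/2$. Since $\delta\ge\frac12e^{-c_0\ell}$, Lemma \ref{short} gives $u^\delta(T)=0$.
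\end{proof}

\section{The transition and the semi-wave regime}

\subsection{The limit equation}
For $\nu\in\{1,3\}$ consider
\begin{equation}\label{lim}
p_\tau=p_{yy}+2\cA_\nu(y)p_y,\qquad0<y<1 .
\end{equation}
If $\nu=3$, this says that $e^{-\pi^2\tau}p\sin\pi y$ solves the heat equation; we impose Dirichlet conditions on this function. If $\nu=1$, it says that $e^{-\pi^2\tau/4}p\cos\frac{\pi y}2$ solves the heat equation; we impose a Neumann condition at $0$ and a Dirichlet condition at $1$.

The eigenfunctions of \eqref{lim} are the trigonometric quotients in the definition of $\cK_\nu$. They are orthogonal for the weight $\varrho_3=\pi^{-2}\sin^2\pi y$ or $\varrho_1=\cos^2\frac{\pi y}2$. Thus $\cK_\nu$ is the solution for which $\cK_\nu\varrho_\nu\,dy$ starts from a point mass at $0$ of size
\[
\int_0^\infty y^{\nu-1}e^{-y^2/4}\,dy ,
\]
which is $2\sqrt\pi$ for $\nu=3$ and $\sqrt\pi$ for $\nu=1$. By the strong maximum principle and Hopf's lemma, $\cK_\nu>0$ on $(0,\infty)\times[0,1]$. It tends to a positive constant as $\tau\to\infty$. Poisson summation gives
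\begin{equation}\label{poisson}
\tau^{3/2}\cK_3(\tau,0)=e^{\pi^2\tau}\Theta_3(\tau),\qquad\tau^{1/2}\cK_1(\tau,0)=e^{\pi^2\tau/4}\Theta_1(\tau).
\end{equation}

We call a solution $p$ of \eqref{lim} on $[\tau_0,\infty)$ \emph{admissible} if $p(\tau_0)$ is smooth, positive, and even about both end points. By the eigenfunction expansion and the maximum principle, such a $p$ is smooth and lies between positive constants. Moreover $p_y=0$ at $y=0,1$, and all derivatives of $\log p$ are $O(e^{-\tau})$. For $\nu=0$, the only admissible function is $p\equiv1$, by definition.

\subsection{Profiles for all later times}
Put $\hat Y(t)=ct-c_N(\delta)\log t-\nu\log\ell$.

\begin{lemma}\label{late}
Let $p$ be admissible on $[\tau_0,\infty)$, where $\tau_0>0$. For small $\delta>0$ there are an upper profile $\hat R^+$ and a lower profile $\hat R^-$ on $[\tau_0\ell^2,\infty)$, with $\int e=O(\ell^{-1/2})$, such that
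\[
\hat R^\pm(t,\xi)=\hat Y(t)+\xi+\log p(t/\ell^2,\xi_+/\ell)+O(\ell^{-1/2})
\]
uniformly in $t\ge\tau_0\ell^2$ and $\xi\in I_t$. The constants depend on $p$ and $\tau_0$.
\end{lemma}

\begin{proof}
Write $\tau=t/\ell^2$ and $c_N=c_N(\delta)$.

\textbf{Step 1.} A corrector for the curvature.

Let $\chi_0(0)=0$ and
\[
\chi_0'=\Big(\frac{N-1}c-c_N\Big)\frac1\rho\int_{-\infty}^\xi\rho .
\]
Then
\begin{equation}\label{chi0}
\cL\chi_0=\frac{N-1}c-c_N,\qquad c\chi_0'(\ell)=c_N,
\end{equation}
the second identity being exactly \eqref{cN}. By Lemma \ref{ode}, $\rho(\ell)\le C\rho$ on $[0,\ell]$. Together with Lemma \ref{ode}(1), this gives $|\chi_0'|+|\chi_0''|\le C$.

If $\nu=0$, take $\hat R^\pm=\hat Y+\xi+\chi_0/t$. By \eqref{E1} and \eqref{chi0}, the terms of order $1/t$ cancel in both $\cE$ and $\cB$. What remains is $O((\ell+\log^2t)t^{-2})$, whose integral is $O(1/\ell)$. This settles the case $\nu=0$.

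\textbf{Step 2.} A corrector for the end points.

Let $\nu\in\{1,3\}$. By \eqref{rho},
\[
\omega:=\frac{\rho(\ell)+\int_{-\infty}^\ell\rho D^{-1/2}}{\int_{-\infty}^\ell\rho}=O(\ell^{-1/2}).
\]
Define $\chi_1$ by $\chi_1(0)=0$ and
\[
\rho\chi_1'=\int_{-\infty}^\xi\rho\,(\omega-D^{-1/2})=\rho(\ell)-\int_\xi^\ell\rho\,(\omega-D^{-1/2}).
\]
Then $\cL\chi_1=\omega-D^{-1/2}$ and $\chi_1'(\ell)=1$. We use the first expression for $\xi\le\ell/2$ and the second for $\xi\ge\ell/2$. By Lemma \ref{ode}, they give
\[
|\chi_1'|\le CD^{1/2},\qquad|\chi_1''|\le C,\qquad|\chi_1|\le C(\ell^{3/2}+\log^2t)\quad\text{on }I_t .
\]

\textbf{Step 3.} The profiles for $\nu\in\{1,3\}$.

Let $\Pi=\log p(\tau,\xi_+/\ell)$ and $\alpha(t)=\ell^{-2}e^{-\tau}$. Since $p_y$ vanishes at both ends,
\[
|\Pi_t|+|\Pi_{\xi\xi}|\le C\alpha,\qquad|\Pi_\xi|\le C\alpha\min\{\xi_+,\ell-\xi\}.
\]
On $(0,\ell)$, equation \eqref{lim} reads $\Pi_t=\Pi_{\xi\xi}+2\ell^{-1}\cA_\nu\Pi_\xi+\Pi_\xi^2$. For $\xi<0$ we have $D=1$ and $\Pi_\xi=0$. So \eqref{rho} and $|b-1|\le C/D$ give a constant $K$ such that
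\begin{equation}\label{K}
|\Pi_t-\cL\Pi-b\Pi_\xi^2|\le K\alpha/D,\qquad|\Pi_t|\le K\alpha\qquad\text{on }I_t .
\end{equation}
Set
\[
\hat R^\pm=\hat Y+\xi+\Phi,\qquad\Phi=\Pi+\frac{\chi_0}t\pm K\alpha\chi_1 .
\]
Then $|\Phi_\xi-\Pi_\xi|\le C(t^{-1}+\ell^{1/2}\alpha)$ and $|\Phi_{\xi\xi}|\le C(t^{-1}+\alpha)$. Also $\hat R^\pm=ct+O(\ell+\log^2t)$. Let
\[
e_1(t)=\ell^{-5/2}e^{-\tau/2}+(\ell+\log^2t)\,t^{-2}.
\]
We insert these bounds in \eqref{E1} and use \eqref{chi0}. The result is
\begin{align*}
\cE[\hat R^\pm]&=\Pi_t-\cL\Pi-b\Pi_\xi^2\pm K\alpha D^{-1/2}+O(e_1),\\
\cB[\hat R^\pm]&=\Pi_t\pm cK\alpha+O(e_1).
\end{align*}
Here $O(e_1)$ contains $\alpha\omega$, the time derivatives of the two correctors, the difference $\frac{N-1}{\hat R^\pm}-\frac{N-1}{ct}$, and the remaining nonlinear terms. By \eqref{K}, $\pm\cE\ge-Ce_1$ and $\pm\cB\ge-Ce_1$. Finally, the integral of $e_1$ over $[\tau_0\ell^2,\infty)$ is $O(\ell^{-1/2})$.
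\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1.} Matching at the time $t_0=\tau_0\ell^2$, where $\tau_0=\eta^2$.

Fix a small $\eta$, and take $T$ from Proposition \ref{stage1}. For $\nu\in\{1,3\}$ let $p^\pm$ be the admissible solutions with
\[
p^+(\tau_0,y)=\tau_0^{-\nu/2}\Big[e^{-\bar y^2/4\tau_0}+\tau_0\big(1+\bar y^2/\tau_0\big)^{-n}\Big],\qquad p^-(\tau_0,y)=\tau_0^{-\nu/2}e^{-\tilde y^2/4\tau_0}.
\]
Here $\tilde y\ge y$ is a fixed smooth function of $y\in[0,1]$, equal to $y$ near $0$ and constant near $1$. For $\nu=0$ let $p^\pm\equiv1$.

Let $\delta\to0$. By Proposition \ref{const}, $Y(t_0)=\hat Y(t_0)-\frac\nu2\log\tau_0+o(1)$. In \eqref{prof1}, $\kappa_+(t_0)\to\tau_0$ and $\kappa_-(t_0)\to0$. In \eqref{prof0}, $\kappa_\pm(t_0)e^{\gamma\ell}\to0$. Therefore, uniformly on $I_{t_0}$,
\begin{align*}
R^+(t_0,\xi)&\le\hat Y(t_0)+\xi+\log p^+(\tau_0,\xi_+/\ell)+o(1),\\
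R^-(t_0,\xi)&\ge\hat Y(t_0)+\xi+\log p^-(\tau_0,\xi_+/\ell)-o(1).
\end{align*}
So Proposition \ref{stage1} supplies the initial condition of Lemma \ref{comp} at $t_0$, for the profiles of Lemma \ref{late} and a smooth approximation of $s$. We conclude that for small $\delta$ and all $t\ge t_0$,
\begin{equation}\label{stage2}
\begin{aligned}
u^\delta(t)&\preceq_{3\eta}\hat Y(t)+\xi+\log p^+(t/\ell^2,\xi_+/\ell)+s+C\eta,\\
u^\delta(t)&\succeq_{3\eta}\hat Y(t)+\xi+\log p^-(t/\ell^2,\xi_+/\ell)+s-C\eta,
\end{aligned}
\end{equation}
with $C$ independent of $\eta$.

\textbf{Step 2.} The times $t\ge\tau_1L^2$.

As $\eta\to0$, both measures $p^\pm(\tau_0)\varrho_\nu\,dy$ converge weakly to the point mass that defines $\cK_\nu$. By the eigenfunction expansion, $p^\pm/\cK_\nu\to1$ uniformly on $[\tau',\infty)\times[0,1]$, for every $\tau'>0$. On such a set $\tau\partial_\tau\log\cK_\nu$ and $\partial_y\log\cK_\nu$ are bounded. Also $\ell\asymp L$, and $\ell/L\to1$ when $\nu\ne0$.

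Hence, given $\tau_1,\eta'>0$, \eqref{stage2} yields the following for small $\delta$ and all $t\ge\tau_1L^2$:
\[
u^\delta(t)\preceq_{\eta'}R_\delta(t)+s+\eta',\qquad u^\delta(t)\succeq_{\eta'}R_\delta(t)+s-\eta',
\]
where
\[
R_\delta(t,\xi)=c_\delta t-c_N(\delta)\log t+\xi+\log\big[L^{-\nu}\cK_\nu(t/L^2,\xi_+/\ell)\big].
\]
Since $R_\delta(t,\ell)=H_\delta(t)$, this proves part (2). For bounded $\xi$ we have $R_\delta=X_\delta+\xi+o(1)$, and $q\to\varphi$ uniformly. So the norm in part (1) tends to $0$ as $\delta\to0$, uniformly for $t\ge\tau_1L^2$.

\textbf{Step 3.} The times $T\le t\le\eta^2\ell^2$.

In this range $|R^\pm-Y-\xi|\le C_M\eta$ for $|\xi|\le M$. For $\delta>0$, with $\tau=t/L^2\le C\eta^2$, we have
\[
X_\delta-Y=\Big(\frac{N-1}c-c_N(\delta)\Big)\log t+\log\big[\tau^{\nu/2}\cK_\nu(\tau,0)\big].
\]
By Proposition \ref{const} and \eqref{poisson}, this is at most $C\eta$ in size for small $\delta$. For $\delta=0$, $X_0=Y$. Proposition \ref{stage1} now bounds the norm in part (1) by
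\[
C_M\eta+C\big(\varphi(M)+1-\varphi(-M)\big)
\]
for all small $\delta\ge0$. This is as small as we like if we choose first $M$ and then $\eta$. The later times are covered by Step 2, with $\tau_1=m\eta^2$. This proves part (1). Its case $\delta=0$ shows that $s$ is determined by $U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\nu\in\{1,3\}$. By Proposition \ref{const} and \eqref{poisson},
\[
X_0(t)-X_\delta(t)=-\log\Theta_\nu(t/L^2)+o(1)
\]
uniformly for $1\le t\le CL^2$. This is (2). Note that $\Theta_\nu(0+)=1$, and that $\Theta_\nu(\tau)<1$ for small $\tau>0$.

Let $\nu=0$. Taking $v=\delta$ in \eqref{P}, and using $\lambda_+<c_0$, gives $c_0-c_\delta\ge m\delta$. Hence $\log t\le CL$ for $t\le1/(c_0-c_\delta)$. For such $t\ge1$ we get $X_0-X_\delta=(c_0-c_\delta)t+o(1)$.

In every case, therefore, $X_0-X_\delta\to0$ uniformly on $[1,T_\delta]$ if and only if $(c_0-c_\delta)T_\delta\to0$. Part (1) follows from Theorem \ref{main}(1) for large $t$, and from Lemma \ref{short} for bounded $t$.

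For (3), let $t\to\infty$ in Theorem \ref{main}(2) and compare with \eqref{radial}. Then use Proposition \ref{const} and the limits $\cK_3\to4\pi^{5/2}$ and $\cK_1\to2\sqrt\pi$.
\end{proof}

\section{Proof of Theorem \ref{thS}}

The operators $\cE$ and $\cB$ depend only on the equation for $q$ and on the condition $q'(\ell)=-c\delta$. Both are the same for the Stefan model. We go through the places where the value $q(\ell)$, or the form of the reaction term, was used.

In Lemma \ref{short} the same barriers apply. The reaction term differs from $f(u)$ by at most $C\min\{u,\delta\}$, which tends to $0$ in $L^2$. Where $u\ge\delta$, it is now $u-\delta$ that solves the semilinear heat equation.

In Lemma \ref{ode} we now have $P_c(0)=c\delta$. Since $P_c\ge P_{c_0}$ and $-C\le P_c'<c$, it follows that
\[
m(q+\delta)\le-q'\le c(q+\delta)\quad\text{on }[0,\ell].
\]
This replaces the bound $-q'\le cq$. It gives $\ell\asymp L$ and $q+\delta\ge\frac12e^{-c_0\xi}$, which is what the proof of Proposition \ref{stage1} needs. Taking $v=0$ in \eqref{P} gives $c_0-c_\delta\ge c\delta$.

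When $c_0=2$, we have $a(\ell)=-c/2\to-1$ instead of $-1/2$. Hence $k\ell+\vartheta=\pi-(1+o(1))k$ and $g(\ell)=(1+o(1))Bk$. This replaces $A$ by $A/2$ in the expansion of $\ell$, and leaves \eqref{aa0} and \eqref{rho} unchanged.

Finally, add $\delta\mathbf 1_{\{\psi\le\ell\}}$ to $q(\psi)$ in the definitions of $\preceq$ and $\succeq$, and to the barriers $u^\pm$ of Lemma \ref{comp}. The computation in that lemma then shows that $u^\pm$ are upper and lower solutions of \eqref{stefan}. Sections 3 and 4 use the equation only through these three lemmas, so they apply without further change. \qed

\end{document}
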